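\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks,citecolor=black,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}

\newcommand{\mbs}{\mathbb{S}}
\newcommand{\mbk}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\oT}{\overline{\mathbb{T}}}
\newcommand{\cCoop}{\mathsf{cCoop}}
\newcommand{\Cyl}{\operatorname{Cyl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\itemt}{\item[$\triangleright$]}

\title{A cylinder for curved conilpotent cooperads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
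Le Grignou showed that, in characteristic zero, the cobar functor creates a
model structure on curved conilpotent cooperads and is then a Quillen
equivalence with differential graded operads. We give a short proof of this
theorem. It rests on an explicit cylinder, built from the coradical filtration
and the dual of the polynomial forms on the line, whose cobar construction is
contracted onto one end by the Euler vector field.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

To study a differential graded (dg) operad up to quasi-isomorphism, one usually
resolves it by the cobar construction of a cooperad \cite{GJ94}. When the operad
has no augmentation, this cooperad is curved \cite{HM12}. The two kinds of
objects are related by the following adjunction \cite{LG19}.
\[
\begin{tikzcd}
\{\text{curved conilpotent cooperads}\} \arrow[r, shift left, "\Omega_u"] &
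\{\text{dg operads}\} \arrow[l, shift left, "B_c"]
\end{tikzcd}
\]
According to the main theorem of \cite{LG25}, all the homotopy theory of dg
operads can be carried out on the left-hand side. Our purpose is to give a
simpler proof of this fact.

\begin{thm*}[Le Grignou]
Over a field of characteristic zero, curved conilpotent cooperads form a model
category in which a morphism $f$ is a cofibration, or a weak equivalence, exactly
when $\Omega_u f$ is one. For this structure, $\Omega_u \dashv B_c$ is a Quillen
equivalence.
\end{thm*}

The proof in \cite{LG25}, which is the only one we know of, follows the method
of Hinich \cite{Hin01}, as do the earlier results of Lef\`evre-Hasegawa
\cite{LH03}, Positselski \cite{Pos11} and Vallette \cite{Val20} on algebras. Its
central step is a key lemma: for a surjection $P \to \Omega_u C$, the projection
$B_cP \times_{B_c\Omega_u C} C \to B_c P$ is a weak equivalence. Limits of
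cooperads are hard to compute, and so this lemma needs a long preparation: a
description of products of cooperads by alternated trees, a second bar
construction and its comparison with $B_c$, a theory of filtered
quasi-isomorphisms, and a filtered version of the bar-cobar resolution.

We use none of this. In its place comes the formula
\[
\Cyl C = \bigoplus_{n \geq 0} (C/F_{n-1}C) \otimes K_n\ ,
\]
where $F$ is the coradical filtration and $K=\bigoplus K_n$ is the graded dual
of the algebra $\mbk[t,dt]$ of polynomial forms. The plain tensor product
$C \otimes K$ is not a cylinder, because evaluation at $t=1$ is an infinite sum
of elements of $K$. Dividing by the coradical filtration makes this sum finite.
The operad $\Omega_u \Cyl C$ is graded by $n$, and Cartan's formula for the
vector field $t\,\partial/\partial t$ shows that multiplication by $n$ is
null-homotopic. So $\Cyl C \to C$ is a weak equivalence. The model structure
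then follows by standard arguments, and no limit of cooperads is ever computed.

Several ingredients are borrowed. The truncation is dual to a construction of
Manetti \cite[\S 1]{Man02}, who attaches to a nilpotent commutative dg algebra
$A$ the subalgebra
$A \oplus \bigoplus_{n>0} A^n \otimes (\mbk t^n \oplus \mbk t^{n-1}dt)$ of
$A[t,dt]$ in order to study deformation functors. Obtaining a model structure
from cylinders is the dual of Quillen's path object argument \cite{Qui67}; a
general form is \cite[Theorem 2.2.1]{HKRS17}. This strategy was applied, with
other cylinders, to coalgebras over a cooperad in \cite{LG19} and \cite{LGRL23}.
We do not rely on a transfer theorem, since the cardinality argument of
Bousfield \cite{Bou75} takes only a few lines here. Finally, three auxiliary
facts are common to \cite{LG25} and to our proof: presentability, the
description of the cofibrations, and the resolution $\Omega_u B_c P \to P$
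(Propositions \ref{prop:pres}, \ref{prop:cof} and \ref{prop:counit}). We prove
them again, along the same lines but more briefly. What we believe to be new is
the cylinder of a curved cooperad, the contraction of its cobar construction,
and their use in place of the key lemma.

\subsection*{Layout}

Section \ref{sec:coop} sets up cooperads and the bar-cobar adjunction. Section
\ref{sec:op} contains the two facts that we need about cofibrations of operads.
In Section \ref{sec:model} we build the cylinder and prove the theorem.

\subsection*{Preliminaries}

\begin{itemize}
\itemt The ground field $\mbk$ has characteristic zero. Complexes are
$\mathbb Z$-graded and differentials have degree $-1$. The symbols $s$ and
$s^{-1}$ have degrees $1$ and $-1$, and the Koszul sign rule applies throughout.
\itemt An $\mbs$-module $V$ is a sequence $(V(m))_{m \geq 0}$ of graded
representations of the symmetric groups. Its dimension is that of
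$\bigoplus_m V(m)$, and maps between $\mbs$-modules are always equivariant.
Nothing is assumed in arities $0$ and $1$. The terminal operad is $0$.
\itemt By Maschke's theorem, injections and surjections of $\mbs$-modules split,
and taking coinvariants under a finite group is exact.
\itemt A category is \emph{presentable} if it is cocomplete and has a set of
compact objects of which every object is a filtered colimit. Such a category is
complete and all its objects are small \cite[Chapter 1]{AR94}. Hence the
\emph{small object argument} \cite[Theorem 2.1.14]{Hov99} applies to any set $I$
of its morphisms: every morphism factorises functorially as a transfinite
composite of pushouts of elements of $I$, followed by a morphism with the right
lifting property for $I$.
\end{itemize}

\section{Operads and cooperads}\label{sec:coop}

This section fixes the notation and checks some elementary properties of curved
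conilpotent cooperads. Background can be found in \cite[Chapters 5 and 6]{LV12}.

\subsection{Trees}

Let $V$ be an $\mbs$-module and let $T$ be a rooted tree whose leaves are
numbered from $1$ to $m$. Let $V(T)$ be the tensor product, over the vertices of
$T$, of the values of $V$ on their sets of inputs. The free operad on $V$ is
\[
\T V(m) = \bigoplus_{[T]} V(T)_{\Aut T}\ .
\]
We write $\T^nV$ for the part made of trees with $n$ vertices, and
$\oT V = \bigoplus_{n \geq 1} \T^n V$. These functors preserve filtered colimits.
By Maschke's theorem, they also preserve injections and intersections of two
submodules. An element of $\T^2V$ is written $\sum x' \otimes x''$, where $x'$
labels the lower vertex and the trees are left implicit.

\subsection{Curved conilpotent cooperads}

We always represent a coaugmented cooperad by its coaugmentation coideal. Thus
our $C$ is the $\overline{\mathcal C}$ of \cite{LG25}, and the initial cooperad
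is $0$. In these terms, a \emph{conilpotent cooperad} is a coalgebra
$\delta : C \to \oT C$ over the comonad $\oT$, whose comultiplication cuts a
tree along all possible sets of inner edges \cite[\S 5.8]{LV12}. Let
\[
\Delta : C \to \T^2 C\ , \qquad \Delta x = \sum x' \otimes x''\ ,
\]
be the quadratic component of $\delta$. The component in $\T^{n+1}C$ is
$\Delta^n/n!$, where $\Delta$ is extended to a derivation of $\T C$. So
morphisms, coderivations, subobjects and quotients can all be tested on $\Delta$.
On the cofree cooperad $\oT V$, the map $\Delta$ is the sum of all the ways to
cut one inner edge.

\begin{defin}[Curved conilpotent cooperads]
A \emph{curved conilpotent cooperad} is a conilpotent cooperad $C$ with a map
$d : C \to C$ of degree $-1$ and a map $\theta : C(1) \to \mbk$ of degree $-2$,
extended by zero to the other arities, such that
\[
\Delta d = (d \otimes \Id + \Id \otimes d)\Delta\ , \qquad
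d^2 = (\theta \otimes \Id - \Id \otimes \theta)\Delta\ , \qquad
\theta d = 0\ .
\]
Morphisms commute with $\Delta$, $d$ and $\theta$. This defines the category
$\cCoop$.
\end{defin}

From now on, the word \emph{cooperad} alone means an object of $\cCoop$. A
sub-cooperad of $C$ is a submodule $E$ with $\Delta E \subset \T^2E$ and
$dE \subset E$. Sums and finite intersections of sub-cooperads are
sub-cooperads.

\begin{defin}[Coradical filtration]
For $n \in \mathbb Z$, let $F_nC$ consist of the $x \in C$ such that $\delta x$
only involves trees with at most $n$ vertices. Thus $F_nC = 0$ for $n \leq 0$,
and $C = \bigcup_n F_nC$.
\end{defin}

\begin{lemma}\label{lemma:corad}
We have $dF_nC \subset F_nC$ and
$\Delta F_nC \subset \sum_{p+q=n} F_pC \otimes F_qC$. In particular,
$\Delta F_nC \subset \T^2F_{n-1}C$ and $d^2F_nC \subset F_{n-1}C$.
\end{lemma}

\begin{proof}
The map $\delta$ commutes with $d$, when $d$ acts on $\oT C$ one label at a
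time. This gives the first inclusion. The second one is clear in $W = \oT C$,
filtered by the number of vertices. Now $\delta : C \to W$ is injective,
commutes with $\Delta$, and induces the filtration of $C$. By Maschke's theorem,
the filtration of $W$ comes from a grading for which $\delta C$ is a graded
submodule. So the filtration of $\T^2C$ is induced by that of $\T^2W$, and the
inclusion holds in $C$ too.
\end{proof}

\subsection{Presentability}

\begin{prop}\label{prop:pres}
Colimits in $\cCoop$ exist and are computed in $\mbs$-modules. Every cooperad is
the directed union of its finite dimensional sub-cooperads, and $\cCoop$ is
presentable.
\end{prop}

\begin{proof}
The maps $\delta$, $d$ and $\theta$ of a diagram of cooperads pass to the
colimit of the underlying $\mbs$-modules, which gives the first claim.

Let $x \in F_nC$ be homogeneous. By Lemma \ref{lemma:corad} and induction on
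$n$, we have $\Delta x \in \T^2E$ for some finite dimensional sub-cooperad $E$.
Then $\Delta dx \in \T^2E$ and $d^2x \in E$. So the $\mbs$-module generated by
$E$, $x$ and $dx$ is a finite dimensional sub-cooperad containing $x$.

Lastly, a morphism out of a finite dimensional cooperad is given by finitely
many elements subject to finitely many equations, and $\T^2$ preserves filtered
colimits. So such cooperads are compact. Up to isomorphism, they form a set.
\end{proof}

\subsection{Bar and cobar constructions}\label{sec:barcobar}

The cobar construction of a cooperad $C$ is the free operad
$\Omega_uC = \T(s^{-1}C)$. Its differential is the sum
$\partial = \partial_0 + \partial_1 + \partial_2$ of the derivations given by
\begin{gather*}
\partial_0(s^{-1}x) = \theta(x)1\ , \qquad
\partial_1(s^{-1}x) = -s^{-1}dx\ ,\\
\partial_2(s^{-1}x) = -\sum (-1)^{|x'|} s^{-1}x' \otimes s^{-1}x''\ .
\end{gather*}

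Given a dg operad $P$, let $V = sP \oplus \mbk v$, where $v$ has arity $1$ and
degree $2$. This is a dg $\mbs$-module for $d_V(sx) = -s\,dx$ and
$d_V(v) = s1_P$. The bar construction of $P$ is $B_cP = \oT V$. Its curvature is
the coefficient of $v$. Its coderivation is $d_V + d_\gamma$, where $d_V$ acts
one label at a time, and where $d_\gamma$ merges two adjacent vertices labelled
by $sP$ through $sx \otimes sy \mapsto (-1)^{|x|}s\gamma(x \otimes y)$. Here
$\gamma$ is the composition of $P$.

The functor $\Omega_u$ is left adjoint to $B_c$ \cite{LG19}, and so it preserves
colimits. The counit $\varepsilon : \Omega_uB_cP \to P$ sends $s^{-1}sx$ to $x$.
It vanishes on $s^{-1}v$ and on $s^{-1}\T^nV$ for $n \geq 2$.

\section{Model structure on operads}\label{sec:op}

The theorem refers to the following model structure, about whose cofibrations
we need very little.

\begin{thm}[Hinich \cite{Hin97, Hin03}]
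Dg operads over $\mbk$ form a model category, with the quasi-isomorphisms as
weak equivalences and the surjections as fibrations.
\end{thm}

\begin{lemma}\label{lemma:cofop}
Let $j : P \to Q$ be a morphism of dg operads.
\begin{enumerate}
\item If $j$ is a cofibration, then it is injective.
\item If the graded operad $Q$ is obtained from $P$ by freely adjoining an
$\mbs$-module $S$ such that $dS \subset P$, then $j$ is a cofibration.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $A = \mbk 1 \oplus \mbk \xi$ be the commutative dg algebra with
$|\xi| = 1$ and $d\xi = 1$. It is acyclic, so $P \otimes A \to 0$ is an acyclic
fibration. Hence the injection $P \to P \otimes A$ factorises through $j$.

(2) Let $q : X \to Y$ be an acyclic fibration, and let $f : P \to X$ and
$g : Q \to Y$ satisfy $qf = gj$. Lift $g|_S$ to a map of $\mbs$-modules
$l : S \to X$. The map $fd - dl$ takes its values in the cycles of the acyclic
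complex $\ker q$. So it equals $dr$ for some map of $\mbs$-modules
$r : S \to \ker q$. Then $f$ and $l + r$ define the required morphism $Q \to X$.
\end{proof}

\section{Model structure on curved conilpotent cooperads}\label{sec:model}

We now prove the theorem. The main step is the construction of the cylinder in
\S\ref{sec:cyl}.

\subsection{Statement of the result}

A morphism of $\cCoop$ is called a \emph{cofibration}, a \emph{weak equivalence}
or an \emph{acyclic cofibration} if its image under $\Omega_u$ is one. It is
called a \emph{fibration} if it has the right lifting property for all acyclic
cofibrations.

\begin{thm}\label{thm:main}
These classes form a cofibrantly generated model structure on $\cCoop$, whose
cofibrations are the injections. The adjunction $\Omega_u \dashv B_c$ is a
Quillen equivalence.
\end{thm}

Since $\Omega_u$ preserves colimits, we already know that cofibrations and
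acyclic cofibrations are stable under pushouts and transfinite compositions.

\subsection{Cofibrations}

\begin{prop}\label{prop:cof}
A morphism $f : C \to D$ of cooperads is a cofibration if and only if it is
injective.
\end{prop}

\begin{proof}
If $f$ is a cofibration, then $\Omega_uf$ is injective by Lemma
\ref{lemma:cofop}(1), and so is its restriction $s^{-1}f$ to the generators.
Conversely, if $C \subset D$, set
\[
D_{2n} = C + F_nD\ , \qquad D_{2n+1} = C + F_nD + dF_{n+1}D \qquad (n \geq 0)\ .
\]
By Lemma \ref{lemma:corad}, this sequence increases from $D_0 = C$, has union
$D$, and satisfies $\Delta D_{i+1} \subset \T^2D_i$ and $dD_{i+1} \subset D_i$.
Choose a complement $E$ of $D_i$ in $D_{i+1}$. Lemma \ref{lemma:cofop}(2), with
$S = s^{-1}E$, shows that $D_i \to D_{i+1}$ is a cofibration. Hence so is the
composite $C \to D$.
\end{proof}

\subsection{The cylinder}\label{sec:cyl}

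Recall that the coproduct of cooperads is the direct sum.

\begin{prop}\label{prop:cyl}
For every cooperad $C$, the codiagonal factorises as
\[
C \oplus C \xrightarrow{(\iota_0,\iota_1)} \Cyl C \xrightarrow{\ \pi\ } C\ ,
\]
where $(\iota_0,\iota_1)$ is injective and $\pi$ is a weak equivalence.
\end{prop}

Let $K$ be the cocommutative dg coalgebra which is the graded dual of
$\mbk[t,dt]$. It has a basis made of elements $a_n$ of degree $0$, for
$n \geq 0$, and $b_n$ of degree $1$, for $n \geq 1$, dual to $t^n$ and
$t^{n-1}dt$. With the convention $b_0 = 0$, its structure is
\begin{gather*}
\Delta a_n = \sum_{i+j=n} a_i \otimes a_j\ , \qquad
\Delta b_n = \sum_{i+j=n} (b_i \otimes a_j + a_i \otimes b_j)\ ,\\
da_n = 0\ , \qquad db_n = n\,a_n\ .
\end{gather*}
We say that $K_n = \mbk a_n + \mbk b_n$ has \emph{weight} $n$. The counit
$\epsilon$ sends $a_0$ to $1$ and vanishes in positive weights. Define a map $h$
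of degree $1$ by $ha_n = b_n$ and $hb_n = 0$; it is dual to the contraction with
$t\,\partial/\partial t$. The formulas above give
\begin{equation}\label{eq:cartan}
\Delta h = (h \otimes \Id + \Id \otimes h)\Delta\ , \qquad
dh + hd = n\,\Id \ \text{ in weight } n\ .
\end{equation}

The aritywise tensor product $C \otimes K$ is a cooperad. To decompose
$x \otimes k$, one takes $\delta x$ and distributes the iterated coproduct of
$k$ over the vertices of each tree, which is well defined since $K$ is
cocommutative. The coderivation is $d \otimes \Id + \Id \otimes d$ and the
curvature is $\theta \otimes \epsilon$. The two axioms on the curvature follow
from those of $C$, because $d^2(x \otimes k) = d^2x \otimes k$, and because
$\epsilon$ is a counit with $\epsilon d = 0$.

\begin{defin}[Cylinder]
The \emph{cylinder} of $C$ is the quotient
\[
\Cyl C = (C \otimes K)/N\ , \qquad \text{where } \
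N = \bigoplus_{n \geq 0} F_{n-1}C \otimes K_n\ .
\]
We write $[x \otimes k]$ for the class of $x \otimes k$, and we set
\[
\iota_0(x) = [x \otimes a_0]\ , \qquad
\iota_1(x) = \sum_{n \geq 0} [x \otimes a_n]\ , \qquad
\pi[x \otimes k] = \epsilon(k)x\ .
\]
\end{defin}

The sum is finite: if $x \in F_mC$, its terms vanish for $n > m$. Note also that
$N$ is zero in weights $0$ and $1$. In particular, $\pi$ is well defined.

\begin{lemma}\label{lemma:cyl}
The quotient $\Cyl C$ is a cooperad, and $\iota_0$, $\iota_1$ and $\pi$ are
morphisms.
\end{lemma}

\begin{proof}
Let $x \in F_mC$. By Lemma \ref{lemma:corad}, we can write
$\Delta x = \sum x' \otimes x''$, where each term lies in some
$F_pC \otimes F_qC$ with $p + q = m$. If $i + j > m$, then $i > p$ or $j > q$.
Therefore
\begin{equation}\label{eq:vanish}
[x' \otimes K_i] \otimes [x'' \otimes K_j] = 0 \qquad \text{whenever } i+j > m\ .
\end{equation}
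Taking $m = n-1$ and $i+j = n$, we see that $\Delta$ descends to the quotient by
$N$. Moreover, $N$ is stable under $d$ and is killed by the curvature. So
$\Cyl C$ is a cooperad.

The maps $\iota_0$ and $\pi$ are induced by the morphisms of dg coalgebras
$\mbk a_0 \to K \to \mbk$. The map $\iota_1$ commutes with $d$ because
$da_n = 0$, and with the curvatures because $\sum_n \epsilon(a_n) = 1$. Finally,
for $x \in F_mC$,
\[
\Delta \iota_1 (x)
= \sum_{i+j \leq m} \sum\, [x' \otimes a_i] \otimes [x'' \otimes a_j]
= (\iota_1 \otimes \iota_1)\Delta x\ ,
\]
where the second equality comes from \eqref{eq:vanish}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cyl}]
Clearly $\pi\iota_0 = \pi\iota_1 = \Id$. The components of
$\iota_0(x) + \iota_1(y)$ in weights $0$ and $1$ are $(x+y) \otimes a_0$ and
$y \otimes a_1$, so $(\iota_0,\iota_1)$ is injective.

On $\Cyl C$, the maps $\Delta$ and $d$ preserve the total weight, and the
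curvature vanishes in positive weights. So the complex $\Omega_u\Cyl C$ is the
direct sum of its parts of total weight $n \geq 0$, and $\Omega_u\pi$ is the
projection onto the part of weight $0$, which is $\Omega_uC$. We must show that
the other parts are acyclic.

The map $\Id \otimes h$ preserves $N$. It induces a map $h$ on $\Cyl C$, which
satisfies \eqref{eq:cartan} and $\theta h = 0$. Let $\tilde h$ be the derivation
of degree $1$ of $\Omega_u\Cyl C$ given by $\tilde h(s^{-1}y) = -s^{-1}hy$. For
$y \in \Cyl C$ of weight $n$, we get
\begin{align*}
(\partial_0\tilde h + \tilde h\partial_0)(s^{-1}y) &= -\theta(hy)1 = 0\ ,\\
(\partial_1\tilde h + \tilde h\partial_1)(s^{-1}y) &= s^{-1}(dh + hd)y
 = n\,s^{-1}y\ ,\\
\partial_2\tilde h(s^{-1}y)
 &= \sum \big(s^{-1}y' \otimes s^{-1}hy''
   - (-1)^{|y'|} s^{-1}hy' \otimes s^{-1}y''\big)\\
 &= -\tilde h\partial_2(s^{-1}y)\ .
\end{align*}
Thus $\partial\tilde h + \tilde h\partial$ multiplies each generator by its
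weight. Being a derivation, it is $n\,\Id$ on the whole part of weight $n$. As
$\tilde h$ preserves the weight and $\mbk$ has characteristic zero, this part is
acyclic for $n \geq 1$.
\end{proof}

\begin{cor}\label{cor:acyclic}
A morphism $p : C \to D$ which has the right lifting property for all injections
is a weak equivalence.
\end{cor}

\begin{proof}
Lifting against $0 \to D$ gives a section $r$ of $p$. Next, choose a lifting $g$
in the following square.
\[
\begin{tikzcd}[column sep=large]
C \oplus C \arrow[r, "{(\Id,\, rp)}"] \arrow[d, "{(\iota_0,\iota_1)}"'] &
C \arrow[d, "p"]\\
\Cyl C \arrow[r, "p\pi"'] \arrow[ur, dashed, "g"] & D
\end{tikzcd}
\]
On the homology of the cobar constructions, $\iota_0$ and $\iota_1$ induce the
same map, namely the inverse of the one induced by $\pi$. So $rp = g\iota_1$
induces the same map as $g\iota_0 = \Id$. Since $pr = \Id$, the morphism
$\Omega_up$ is a quasi-isomorphism.
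\end{proof}

\subsection{Generating cofibrations}

Let $I$ be a set of representatives of the injections between cooperads of at
most countable dimension. Let $J \subset I$ be the subset of weak equivalences.

\begin{prop}\label{prop:gen}
A morphism with the right lifting property for $I$ (resp.\ $J$) has the right
lifting property for all cofibrations (resp.\ acyclic cofibrations).
\end{prop}

\begin{lemma}\label{lemma:bounded}
Let $C \subsetneq D$ be an inclusion of cooperads. There is a sub-cooperad $E$
of $D$, of at most countable dimension, which is not contained in $C$. If
$C \to D$ is a weak equivalence, then $E$ can be chosen so that $E \cap C \to E$
is a weak equivalence.
\end{lemma}

\begin{proof}
Proposition \ref{prop:pres} gives a finite dimensional $E_0 \not\subset C$,
which proves the first claim. For any sub-cooperad $E$ of $D$, let $R(E)$ be the
homology of the quotient complex $\Omega_uE/\Omega_u(E \cap C)$. The functor $R$
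sends directed unions to colimits, and $R(E)$ has at most countable dimension if
$E$ does.

Suppose that $R(D) = 0$, and that $E_i$ has at most countable dimension. By
Proposition \ref{prop:pres}, each element of $R(E_i)$ vanishes in $R(E_i + E')$
for some finite dimensional sub-cooperad $E'$. Add to $E_i$ one such $E'$ for
each element of a basis of $R(E_i)$. The result $E_{i+1}$ has at most countable
dimension, and the map $R(E_i) \to R(E_{i+1})$ is zero. Hence
$E = \bigcup_i E_i$ satisfies $R(E) = 0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gen}]
Consider a lifting problem between an acyclic cofibration $C \subset D$ and a
morphism with the right lifting property for $J$. Order by extension the partial
liftings which are defined on a sub-cooperad $C' \supset C$ such that $C \to C'$
is a weak equivalence. Since $\Omega_u$ and homology preserve filtered colimits,
Zorn's lemma gives a maximal one.

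Suppose that its domain $C'$ is not $D$. By the 2-out-of-3 rule, $C' \to D$ is a
weak equivalence. So Lemma \ref{lemma:bounded} gives $E \not\subset C'$ such
that $E \cap C' \to E$ is isomorphic to an element of $J$. The inclusion
$C' \to C' + E$ is a pushout of this map. Therefore it is an acyclic
cofibration, and the lifting extends along it. This contradicts maximality.

The proof for $I$ is the same, without the conditions on weak equivalences.
\end{proof}

\subsection{The cobar-bar resolution}

\begin{prop}\label{prop:counit}
For every dg operad $P$, the counit $\varepsilon : \Omega_uB_cP \to P$ is a
quasi-isomorphism.
\end{prop}

\begin{proof}
Let $V = sP \oplus \mbk v$, as in \S\ref{sec:barcobar}. The operad
$\Omega_uB_cP = \T(s^{-1}\oT V)$ is spanned by $V$-labelled trees which are cut
into pieces along some of their inner edges, each piece carrying a symbol
$s^{-1}$. The trees with at most $n$ labels span a subcomplex $G_n$.

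On $G_1 = \mbk 1 \oplus \mbk s^{-1}v \oplus s^{-1}sP$, the counit is surjective.
Its kernel has for basis $s^{-1}v$ and $\partial s^{-1}v = 1 - s^{-1}s1_P$, and
so it is acyclic. It is therefore enough to show that $G_n/G_{n-1}$ is acyclic
for $n \geq 2$.

The maps $\partial_0$ and $d_\gamma$ lower the number of labels, so only $d_V$
and $\partial_2$ act on this quotient. Rename $\sigma_e$ the symbol $s^{-1}$ of
the piece just above a cut edge $e$, and move all the symbols to the left. In
each arity, this gives
\[
G_n/G_{n-1} \simeq
\bigoplus_{[T]} \big(\Lambda_T \otimes s^{-1}V(T)\big)_{\Aut T}\ ,
\]
where $T$ has $n$ vertices and $\Lambda_T$ is the exterior algebra on the
symbols $\sigma_e$, one for each inner edge of $T$. When $\partial_2$ cuts a
piece $s^{-1}(x' \otimes x'')$ along an edge $e$, it produces
\[
-(-1)^{|x'|}\, s^{-1}x' \otimes \sigma_e x''
= \sigma_e \cdot s^{-1}(x' \otimes x'')\ .
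\]
So $\partial_2$ is left multiplication by $\omega = \sum_e \sigma_e$, and
$\Lambda_T \otimes s^{-1}V(T)$ is the tensor product of the complexes
$(\Lambda_T, \omega \cdot -)$ and $s^{-1}(V(T), d_V)$. Since $n \geq 2$, the tree
$T$ has an inner edge $e$, and the derivative with respect to $\sigma_e$
contracts the first factor. Hence the tensor product is acyclic, and so are its
coinvariants.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

It remains to go through the axioms.

\begin{proof}[Proof of Theorem \ref{thm:main}]\leavevmode
\begin{itemize}
\itemt By Proposition \ref{prop:pres}, $\cCoop$ has all limits and colimits. The
2-out-of-3 rule, and the stability of cofibrations and weak equivalences under
retracts, are inherited from dg operads. By their definition, fibrations are
stable under retracts and lift against acyclic cofibrations. The cofibrations
are the injections by Proposition \ref{prop:cof}.

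\itemt The small object argument for $J$ factorises any morphism as an acyclic
cofibration followed by a map with the right lifting property for $J$. This map
is a fibration by Proposition \ref{prop:gen}.

\itemt The small object argument for $I$ factorises any morphism as a
cofibration $j$ followed by a map $q$ which, by Proposition \ref{prop:gen},
lifts against all cofibrations. So $q$ is a fibration, and it is a weak
equivalence by Corollary \ref{cor:acyclic}.

\itemt Let $p$ be both a fibration and a weak equivalence, and write $p = qj$ as
in the previous point. Then $j$ is acyclic by the 2-out-of-3 rule, so $p$ lifts
against $j$. This exhibits $p$ as a retract of $q$. Hence $p$ lifts against all
cofibrations. We have thus obtained a model structure, generated by $I$ and $J$.

\itemt The functor $\Omega_u$ is left Quillen by construction. Let
$f : C \to B_cP$ be any morphism. Its adjoint $\Omega_uC \to P$ is
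$\varepsilon \circ \Omega_uf$. By Proposition \ref{prop:counit}, this adjoint is
a quasi-isomorphism if and only if $f$ is a weak equivalence. So
$\Omega_u \dashv B_c$ is a Quillen equivalence. \qedhere
\end{itemize}
\end{proof}

\end{document}
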